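\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bxi}{\boldsymbol{\xi}}

\title{Furstenberg maps for CAT(0) targets without orthonormal fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

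\begin{document}

\begin{abstract}
Let a locally compact second countable group $G$ act on a complete CAT(0) space $X$ with no invariant flat. Bader, Duchesne and L\'ecureux showed that every $G$-boundary maps equivariantly to $\bd X$ if $X$ has finite telescopic dimension. We replace the dimension bound by the absence of an infinite, asymptotically orthonormal family of geodesics. This covers all complete CAT(0) cube complexes, all proper spaces, all spaces of finite telescopic dimension, and finite products of these. We also replace relative metric ergodicity of the boundary by a condition that follows from ordinary double ergodicity. Neither of the new hypotheses can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of H.~Furstenberg \cite{Fu} and G.~Margulis \cite{Ma}, many proofs of rigidity have begun with a measurable equivariant map from a boundary of a group to the boundary of a space on which the group acts. U.~Bader, B.~Duchesne and J.~L\'ecureux constructed such \emph{Furstenberg maps} $B\to\bd X$ for every action without invariant flats on a CAT(0) space $X$, under two hypotheses \cite[Theorem 1.1]{BDL}. The space $X$ must have finite telescopic dimension, which means that the dimensions of its asymptotic cones are bounded. The space $B$ must be a $G$-boundary in the sense of \cite{BF}, which means that it is amenable and that the projections $B\times B\to B$ are relatively metrically ergodic.

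In this paper we weaken both hypotheses. On the geometric side, we show that the theorem can only fail in the presence of a configuration modelled on the sequence $(ne_n)$, where $(e_n)$ is orthonormal in a Hilbert space.

Our CAT(0) spaces are complete, and a \emph{flat} is a subspace isometric to $\R^k$ with $0\le k<\infty$. We fix a base point $o\in X$, put $|x|=d(o,x)$, and write $x(t)$ for the point of $[o,x]$ at distance $t$ from $o$.

\begin{definition}\label{fan}
For a sequence $(x_n)$ in $X$ with $|x_n|\to\infty$ and for $t>0$, set
\[w(t)=\limsup_{n,m\to\infty}d(x_n(t),x_m(t)),\qquad r(t)=\inf_{y\in X}\liminf_{n\to\infty}d(y,x_n(t))\le t.\]
The sequence is \emph{acute} if $w(t)\le\sqrt2\,t$ for all $t$. It is an \emph{orthonormal fan} if it is acute and $r(t)/t\to1$ as $t\to\infty$. The space $X$ is \emph{fan-free} if it contains no orthonormal fan.
\end{definition}

On the ergodic side, call a $G$-space $(B,\nu)$ \emph{proximal} if an invariant measurable subset of $B\times B$ is conull as soon as it contains a square $A\times A$ with $\nu(A)>0$. Doubly ergodic spaces are proximal, and so are Poisson boundaries (see \S\ref{sec:prox}).

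\begin{theorem}\label{main}
Let $G$ be a locally compact second countable group acting continuously by isometries on a fan-free CAT(0) space $X$, and suppose that no flat is invariant. Then every amenable proximal $G$-space $(B,\nu)$ admits a measurable $G$-map $B\to\bd X$.
\end{theorem}

The next proposition, proved in Appendix \ref{examples}, describes the scope of the theorem. We write $\ell^2_+$ for the set of non-negative vectors of $\ell^2(\N)$.

\begin{proposition}\label{classes}
A CAT(0) space $X$ is fan-free in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item Some asymptotic cone of $X$ with constant base point contains no isometric copy of $\ell^2_+$. This holds in particular if $X$ has finite telescopic dimension.
\item $X$ is proper.
\item $X$ is a complete CAT(0) cube complex.
\item $X$ is a closed convex subset of a finite product of fan-free spaces.
\end{enumerate}
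\end{proposition}

Thus Theorem \ref{main} contains \cite[Theorem 1.1]{BDL}. A single asymptotic cone of finite dimension is enough, and for cube complexes nothing is required beyond completeness. The statement is stronger even when $X$ has finite telescopic dimension, because relative metric ergodicity is not assumed. For instance, it applies to all the amenable doubly ergodic spaces of \cite{BM}. We also extend the result of \cite{BDL} on boundary pairs to fan-free targets, in Theorem \ref{pairs}.

One would like to have no hypothesis on $X$ at all. The first of the following two standard examples shows that this is impossible.

\begin{example}\label{sharp}
(a) The lamplighter group $(\Z/2\Z)\wr\Z$ acts on $Q=\{x\in\ell^2(\Z)\mid 0\le x_i\le1\}$ by the shift and the reflection $x_0\mapsto1-x_0$. The space $Q$ contains no ray, and a fixed point would have all its coordinates equal to $1/2$. So there is no invariant flat, and no Furstenberg map from any $B$. Note that $Q$ is the completion of an infinite ascending union of cubes, and that the indicator functions of disjoint sets of increasing sizes form an orthonormal fan.

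(b) Proximality cannot be replaced by metric ergodicity, which it implies. Let $G=\mathrm{PSL}_2(\R)$, let $X$ be the hyperbolic plane, and let $B=G/N$ be the space of unoriented lines. This space is amenable, and it is metrically ergodic by the Mautner phenomenon. There is no $G$-map $B\to\bd X$, because $N$ fixes no point of $\bd X$. Taking $B$ to be a point shows that amenability is needed too.
\end{example}

We do not claim that every individual space containing a fan carries a counterexample.

\medskip

When $B$ is a point, Theorem \ref{main} is the alternative of S.~Adams and W.~Ballmann. It was proved for proper spaces in \cite{AB}, and for spaces of finite telescopic dimension by P.-E.~Caprace and A.~Lytchak \cite{CL}. Measurable versions are due to M.~Anderegg and P.~Henry for proper spaces of finite dimension \cite{AH} and to Duchesne for finite telescopic dimension \cite{Du}. The latter is the geometric input of \cite{BDL} and of its extension to cocycles \cite{SS}. For cube complexes, maps to the Roller boundary are constructed in finite dimension in \cite{CFI}, and amenable groups preserve an interval of the Roller compactification in any dimension \cite{Fe}.

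Random walks give another route. H.~Izeki \cite{Iz}, using \cite{KM}, obtained Furstenberg maps for spaces that are proper or of finite telescopic dimension, when $G$ is countable and $B$ is the Poisson boundary of a symmetric measure with finite second moment. He also treats reductive actions on locally finite-dimensional spaces. His method yields convergence of the random walk, about which we say nothing here.

Our proof keeps the averaging scheme of \cite{AB,CL,Du}. The idea that a defect in Jung's inequality forces a convex function to decrease linearly is taken from \cite{CL}. Two steps require a new argument. First, in finite dimension a subset of $\bd X$ of angular diameter at most $\pi/2$ has a canonical center, and we have no such center. We sample independent points from such a subset and combine them. A nonlinear version of Mazur's lemma (\S\ref{sec:mazur}) makes suitable combinations converge, and Kolmogorov's zero-one law shows that the limit does not depend on the sample. Second, an equivariant family of flats is handled in \cite{BDL} by relative metric ergodicity. We use instead the fact that the boundaries of these flats can only meet each other in a separable part of the Tits boundary.

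Finally, we record two consequences. The second extends \cite[Theorem 1.2]{BDL}.

\begin{corollary}\label{cor}
Let $X$ be a fan-free CAT(0) space.
\begin{enumerate}[label=(\roman*)]
\item An amenable locally compact second countable group acting continuously by isometries on $X$ preserves a flat or fixes a point of $\bd X$.
\item If $\bd X$ is empty, then $\Isom(X)$ fixes a point of $X$.
\end{enumerate}
\end{corollary}

\section{CAT(0) geometry}\label{sec:geom}

\subsection{Slopes of convex functions}
Our general reference is \cite{BH}. For a closed convex set $C\subset X$, we write $d_C$ for the distance to $C$ and $\pi_C$ for the projection onto $C$. A decreasing sequence of non-empty bounded closed convex sets has non-empty intersection. In particular, a continuous convex function attains its minimum on every closed ball.

For $\xi\in\bd X$, let $t\mapsto\xi(t)$ be the ray from $o$ to $\xi$ and let $\beta_\xi$ be the Busemann function vanishing at $o$. The angular metric $\angle$ on $\bd X$ is CAT(1), it is lower semicontinuous for the cone topology, and
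\begin{equation}\label{angle}
\lim_{T\to\infty}T^{-2}d(\xi(uT),\eta(vT))^2=u^2+v^2-2uv\cos\angle(\xi,\eta)\qquad(u,v>0),
\end{equation}
see \cite[II.9.5, II.9.8, II.9.13]{BH}. Measurability in $\bd X$ refers to the cone topology, which is Polish when $X$ is separable.

Let $\cC=\cC(X)$ be the set of convex $1$-Lipschitz functions on $X$ modulo constants. We represent its elements by functions vanishing at $o$. It is compact and convex for the topology of pointwise convergence, it is metrizable if $X$ is separable, and $\Isom(X)$ acts affinely on it. For $x\in X$, put $h_x=d(\cdot,x)-|x|\in\cC$.

We need two inequalities. Substituting $d(y,x)=|x|+h_x(y)$ in the CAT(0) inequality for the triangle $(o,x,y)$, and using $|h_x(y)|\le|y|$, gives
\begin{equation}\label{comparison}
d(y,x(t))^2\le|y|^2+t^2+2t\,h_x(y)\qquad(0\le t\le|x|).
\end{equation}
Reshetnyak's quadruple comparison \cite[Proposition 2.4]{St} says that
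\[\left|d(x,p)^2-|p|^2-d(x,q)^2+|q|^2\right|\le2|x|\,d(p,q).\]
Take $p=\xi(T)$ and $q=\eta(T)$, divide by $2T$ and let $T\to\infty$. This gives
\begin{equation}\label{lipschitz}
|\beta_\xi(x)-\beta_\eta(x)|\le|x|\sqrt{2-2\cos\angle(\xi,\eta)}.
\end{equation}

For $f\in\cC$ and $\eta\in\bd X$, define
\[f^\infty(\eta)=\lim_{t\to\infty}\frac{f(\eta(t))}t,\qquad s(f)=\lim_{R\to\infty}\frac1R\sup_{|x|\le R}(-f(x))\ge0.\]
Both limits are monotone by convexity, and neither depends on $o$. We call $s(f)$ the \emph{slope} of $f$. The following lemma is known, compare \cite{KM} and \cite[\S4]{CL}. We prove it in the form that we shall use.

\begin{lemma}\label{steepest}
Let $f\in\cC$ have slope $s>0$. There is a unique point $\zeta(f)\in\bd X$ with $f^\infty(\zeta(f))=-s$. Every sequence $(y_n)$ with $|y_n|\to\infty$ and $\limsup f(y_n)/|y_n|\le-s$ converges to $\zeta(f)$. Moreover, for all $\xi,\eta\in\bd X$,
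\[f^\infty(\eta)\ge-s\cos\angle(\zeta(f),\eta)\qquad\text{and}\qquad\beta_\xi^\infty(\eta)=-\cos\angle(\xi,\eta).\]
\end{lemma}

\begin{proof}
For every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{lower}
f(x)\ge-(s+\eps)|x|-C_\eps\qquad(x\in X).
\end{equation}
Sequences $(y_n)$ as in the statement exist by the definition of $s$. Let $z$ be the midpoint of $y_n(R)$ and $y_m(R)$. Convexity gives $\limsup_{n,m}f(z)\le-sR$, so $\liminf_{n,m}|z|\ge(sR-C_\eps)/(s+\eps)$. For $t\le R$ we have
\[t^{-2}d(y_n(t),y_m(t))^2\le R^{-2}d(y_n(R),y_m(R))^2\le4-4|z|^2/R^2.\]
Letting $n,m\to\infty$, then $R\to\infty$, then $\eps\to0$, we see that $(y_n(t))_n$ is Cauchy. So $(y_n)$ converges to a point $\zeta$ with $f(\zeta(t))\le-st$, and $f^\infty(\zeta)=-s$. Interlacing two sequences proves uniqueness.

Let $\theta=\angle(\zeta,\eta)$ and $u>0$, and let $z$ now be the midpoint of $\zeta(T)$ and $\eta(uT)$. By \eqref{angle} and the CAT(0) inequality, $\limsup_T2|z|/T\le(1+u^2+2u\cos\theta)^{1/2}$. Hence \eqref{lower} and convexity give
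\[-s(1+u^2+2u\cos\theta)^{1/2}\le-s+uf^\infty(\eta).\]
Letting $u\to0$ yields $f^\infty(\eta)\ge-s\cos\theta$. For $f=\beta_\xi$ we have $s=1$ and $\zeta=\xi$. The reverse inequality then follows from \eqref{angle} and $\beta_\xi(\eta(T))\le d(\eta(T),\xi(uT))-uT$, on letting $T\to\infty$ and then $u\to\infty$.
\end{proof}

The map $\zeta$ commutes with isometries. If $X$ is separable, then $s$ is Borel, and $\zeta$ is Borel because its graph is.

\subsection{Fan-free spaces}
In Definition \ref{fan}, the ratio $w(t)/t$ is non-decreasing, and a change of base point modifies $w$ and $r$ by bounded amounts. So the definition does not depend on $o$. A subsequence of a fan is a fan. A sequence in a closed convex subset $Y$ is a fan in $Y$ if and only if it is a fan in $X$, since $y$ can be replaced by $\pi_Y(y)$ in the definition of $r$. In particular, closed convex subsets of fan-free spaces are fan-free.

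\begin{lemma}\label{positive}
Let $X$ be fan-free, let $(x_n)$ be acute, and let $f_n\to f$ in $\cC$ with $f_n(x_n)=-|x_n|$. Then $s(f)>0$.

In particular, $s(f)>0$ if $f=\lim\beta_{\xi_n}$ and $\angle(\xi_n,\xi_m)\le\pi/2$ for all $n,m$.
\end{lemma}

\begin{proof}
There are $\lambda<1$ and arbitrarily large $t$ with $r(t)<\lambda t$. For such a $t$, choose $y$ with $d(y,x_n(t))\le\lambda t$ for infinitely many $n$. Since $f_n(x_n(t))=-t$, we get $f(y)\le-(1-\lambda)t$, while $|y|\le2t$. Thus $s(f)\ge(1-\lambda)/2$. For the last assertion, take $x_n=\xi_n(n)$.
\end{proof}

\begin{lemma}\label{noconstant}
If $X$ is fan-free and $h_{x_n}\to0$ pointwise for some sequence $(x_n)$, then $X$ is a point.
\end{lemma}

\begin{proof}
Suppose that $(x_n)$ is unbounded. After extraction, $|x_n|\to\infty$ and $h_{x_m}\le1/n$ on $[o,x_n]$ for all $m>n$. Then $(x_n)$ is acute by \eqref{comparison}, which contradicts Lemma \ref{positive}. So $(x_n)$ is bounded, and along a subsequence $d(\cdot,x_n)$ converges to a constant $\rho$. The CAT(0) inequality at the midpoint of $y$ and $z$ gives $\rho^2\le\rho^2-d(y,z)^2/4$ for all $y,z\in X$.
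\end{proof}

Let $f\in\cC$ have no minimum, and put $C_t=\{f\le t\}$ for $t>\inf f$. We denote by $L(f)\subset\cC$ the set of accumulation points of $d_{C_t}-d_{C_t}(o)$ as $t$ decreases to $\inf f$. For $X$ separable it is a non-empty compact metrizable set, and $L(gf)=gL(f)$ for every isometry $g$.

\begin{lemma}\label{limitset}
Let $X$ be separable and fan-free, and let $f\in\cC$ have no minimum. Then every $h\in L(f)$ has positive slope, and $\angle(\zeta(h),\zeta(h'))\le\pi/2$ for all $h,h'\in L(f)$.
\end{lemma}

\begin{proof}
Let $h$ be the limit along a decreasing sequence $(t_n)$, and put $x_n=\pi_{C_{t_n}}(o)$. Since $\bigcap C_{t_n}=\emptyset$, we have $|x_n|\to\infty$. For $m>n$ the point $x_m$ lies in $C_{t_n}$, so $d(x_n,x_m)^2\le|x_m|^2-|x_n|^2$. The comparison angle at $o$ between $x_n$ and $x_m$ is therefore at most $\pi/2$. So $(x_n)$ is acute, and $s(h)>0$ by Lemma \ref{positive}.

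Let $\xi=\zeta(h)$ and $t>\inf f$. As $C_{t_n}\subset C_t$ for large $n$, we have $h\circ\pi_{C_t}\le h$. The points $y_k=\pi_{C_t}(\xi(k))$ thus satisfy $h(y_k)\le-s(h)k$ and $|y_k|\le k+d_{C_t}(o)$. By Lemma \ref{steepest} they converge to $\xi$, whence $\xi\in\bd C_t$. So $d_{C_t}$ is non-increasing along the ray to $\xi$. This holds for all $t$, and passes to every $h'\in L(f)$. Hence $0\ge(h')^\infty(\xi)\ge-s(h')\cos\angle(\zeta(h'),\xi)$.
\end{proof}

\subsection{Affine functions and flats}
Every CAT(0) space has a de Rham decomposition $H\times Z$, where $H$ is a Hilbert space and $Z$ does not split off a line. The isometries with constant displacement function, called Clifford translations, are exactly the translations of $H$ \cite[II.6.15]{BH}. The following splitting criterion will be enough for us. Affine functions in general are studied in \cite{LyS}.

\begin{lemma}\label{split}
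Let $h$ be an affine $1$-Lipschitz function on a CAT(0) space $Z$. The functions
\[u_h^\pm(x)=1+\min_{d(x,y)\le1}\pm(h(y)-h(x))\]
are convex and continuous, with values in $[0,1]$. If both are constant and $h$ is not, then $Z$ splits off a line.
\end{lemma}

\begin{proof}
The first assertion follows from the convexity of the metric. Let $\lambda>0$ be the Lipschitz constant of $h$, and suppose that $u_h^+=1-\sigma$ is constant. Clearly $\sigma\le\lambda$. Let $d(x,y)=\rho\le1$. Within distance $1-\rho$ of $y$ there is a point where $h$ equals $h(y)-(1-\rho)\sigma$. This point is within distance $1$ of $x$, so $h(x)-h(y)\le\rho\sigma$. Hence $\sigma=\lambda$, and likewise $u_h^-=1-\lambda$.

Through any point $x_0$ there is therefore a sequence $(x_k)_{k\in\Z}$ with $d(x_k,x_{k+1})\le1$ and $h(x_k)=h(x_0)+k\lambda$. It spans a geodesic line. The endpoints of this line are $\zeta(h)$ and $\zeta(-h)$, which do not depend on $x_0$. Thus $Z$ is a union of parallel lines, and it splits by \cite[II.2.14]{BH}.
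\end{proof}

The next lemma is \cite[Lemma 2.4]{BDL} when $C$ is a flat, and the proof is the same.

\begin{lemma}\label{halfspace}
Suppose that $\beta_\xi$ is constant on a convex set $C$. The map sending $(x,t)$ to the point at distance $t$ from $x$ on $[x,\xi)$ is an isometric embedding of $C\times[0,\infty)$.
\end{lemma}

\begin{proof}
For distinct $x,x'\in C$ we have $\angle_x(x',\xi)\ge\pi/2$, since otherwise $\beta_\xi$ would decrease along $[x,x']$. The same holds at $x'$. By \cite[II.9.3]{BH}, both angles are right and the two rays bound a flat half-strip.
\end{proof}

Let $E$ be a Euclidean space with space of translations $\vec E$. The \emph{recession cone} of a convex function $f$ on $E$ is the closed convex cone $W\subset\vec E$ of vectors along which $f$ is non-increasing. We use the following elementary alternative.
\begin{enumerate}[label=(R\arabic*)]
\item If $W$ is a linear subspace, then $f$ descends to a convex function on $E/W$ with compact sublevel sets.
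\item If not, then $W$ lies in a half-space of its linear span. The center of mass of $\{v\in W\mid\|v\|\le1\}$, for the Lebesgue measure of this span, is then non-zero. It defines a point of $\bd E$, which we call the \emph{center} of $W$.
\end{enumerate}

\section{A nonlinear Mazur lemma}\label{sec:mazur}

For a set $I$, let $P(I)$ be the set of finitely supported probability vectors on $I$. A sequence $(a^k)$ in $P(\N)$ is \emph{escaping} if $\min\supp a^k\to\infty$. For affine maps, the following theorem is Mazur's lemma.

\begin{theorem}\label{mazur}
Let $H$ be a separable real Hilbert space and let $U\colon P(\N)\to H$ be $1$-Lipschitz for the $\ell^1$-norm. There is an escaping sequence $(a^k)$ such that $U(a^k)$ converges in norm.
\end{theorem}

The estimate in Step 2 below is of the kind used by N.~Kalton and L.~Randrianarivony \cite{KR} to prove concentration on Hamming graphs. By itself it produces escaping sequences whose images have small diameter. The transfinite extension in Step 1 allows us to refine such sequences indefinitely.

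\begin{proof}
\emph{Step 1: extension of $U$.} Order $I=\omega_1\times\N$ lexicographically, where $\omega_1$ is the first uncountable ordinal. Call $\alpha$ the \emph{level} of $(\alpha,j)$, and identify $\N$ with level $0$. For $0<\alpha<\omega_1$, choose ordinals $\alpha_n<\alpha$ such that each $\gamma<\alpha$ satisfies $\gamma\le\alpha_n$ for all large $n$. Let $q_{\alpha,n}$ be the uniform probability on $\{\alpha_n\}\times\{n+1,\dots,2n\}$. For $i\in I$ of level $\alpha>0$ and $c\in P(I)$, put
\[R_{i,n}c=c+c(i)(q_{\alpha,n}-\delta_i).\]
The maps $R_{i,n}$ do not increase $\ell^1$-distances.

Fix a non-principal ultrafilter $\mathcal U$ on $\N$. We extend $U$ to $P(I)$ by recursion on $i=\max\supp c$. If $i$ has positive level, we set
\begin{equation}\label{recursion}
U(c)=\text{weak-}\lim_{n\to\mathcal U}U(R_{i,n}c).
\end{equation}
This makes sense because $\max\supp R_{i,n}c<i$ and all values stay in a fixed closed ball. Formula \eqref{recursion} also holds, trivially, when $i>\max\supp c$. By induction on $\max(\supp c\cup\supp c')$ and weak lower semicontinuity of the norm, $\|U(c)-U(c')\|\le\|c-c'\|_1$ on $P(I)$.

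\smallskip
\emph{Step 2: descent.} We claim that if $c$ is supported on levels $>\gamma$ and $N\ge1$, then there is $c'\in P(\{\gamma\}\times\{N,N+1,\dots\})$ with
\begin{equation}\label{descent}
\|c'\|_2^2\le1/N\qquad\text{and}\qquad\|U(c')-U(c)\|\le\sqrt5\,\|c\|_2.
\end{equation}
For $e\in P(I)$, put $\Psi(e)=\|U(e)-U(c)\|^2+5\|e\|_2^2$. Suppose that $i=\max\supp e$ has level $\alpha>\gamma$, and let $\lambda=e(i)$. The vectors $U(R_{i,n}e)-U(e)$ have norm at most $2\lambda$ and tend weakly to $0$ along $\mathcal U$. For large $n$ the supports of $q_{\alpha,n}$ and $e$ are disjoint, so $\|R_{i,n}e\|_2^2=\|e\|_2^2-\lambda^2+\lambda^2/n$. Therefore
\[\lim_{n\to\mathcal U}\Psi(R_{i,n}e)\le\Psi(e)+4\lambda^2-5\lambda^2<\Psi(e).\]
We can thus replace $e$ by some $R_{i,n}e$ without increasing $\Psi$, where $n\ge N$, $\alpha_n\ge\gamma$, and the supports of $q_{\alpha,n}$ and $e$ are disjoint.

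Start from $e=c$ and repeat this as long as the support meets a level $>\gamma$. The maximum of the support decreases at each step, so the process stops, at a vector $c'$ supported on level $\gamma$. Each atom of $c'$ was created by a replacement. It therefore has mass at most $1/N$ and second coordinate larger than $N$. Finally $\Psi(c')\le\Psi(c)=5\|c\|_2^2$, which proves the claim.

\smallskip
\emph{Step 3: stabilization.} Let $A_{k,\gamma}\subset H$ be the closure of
\[\{U(c)\mid c\text{ is supported on levels}>\gamma,\ \|c\|_2\le2^{-k}\}.\]
These closed sets are non-empty and decrease with $\gamma<\omega_1$. Since $H$ is second countable, for each $k$ they are eventually constant. So there is $\gamma$ such that $A_{k,\gamma}=A_{k,\gamma+1}$ for all $k$. Call this set $A_k$.

Let $y\in A_k$. Approximate $y$ by $U(c)$, with $c$ supported on levels $>\gamma+1$ and $\|c\|_2\le2^{-k}$. Descending to level $\gamma+1$ by \eqref{descent}, we find a point of $A_{k+1}$ within $3\cdot2^{-k}$ of $y$. There is therefore a Cauchy sequence $(y_k)$ with $y_k\in A_k$. Descending to level $0$ instead, we find $a^k\in P(\{k,k+1,\dots\})$ with $\|U(a^k)-y_k\|\le3\cdot2^{-k}$.
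\end{proof}

\begin{corollary}\label{komlos}
Let $\Omega$ be a standard probability space, $M$ a compact metric space, and $F_a\colon\Omega\to M$ measurable maps indexed by $a\in P(\N)$. Suppose that the maps $a\mapsto F_a(\omega)$, for $\omega\in\Omega$, have a common modulus of uniform continuity for the $\ell^1$-norm. Then $F_{a^k}$ converges almost everywhere for some escaping sequence $(a^k)$.
\end{corollary}

\begin{proof}
Embed $M$ in $[0,1]^\N$, and let $F_a^j$, $j\ge1$, be the coordinates of $F_a$. For $l\ge1$ put
\[F_a^{j,l}(\omega)=\inf_{a'}\left(F_{a'}^j(\omega)+l\|a-a'\|_1\right),\]
where $a'$ ranges over the rational vectors of $P(\N)$. These functions take values in $[0,1]$, are measurable in $\omega$ and are $l$-Lipschitz in $a$. As $l\to\infty$ they converge to $F_a^j(\omega)$, uniformly in $(a,\omega)$. Apply Theorem \ref{mazur} to
\[U(a)=\left(2^{-j-l}l^{-1}F_a^{j,l}\right)_{j,l}\in\bigoplus_{j,l}L^2(\Omega).\]
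Each sequence $(F_{a^k}^{j,l})_k$ converges in $L^2$, hence so does each $(F_{a^k}^j)_k$. A subsequence converges almost everywhere for all $j$.
\end{proof}

\section{Measurable fields and proximality}\label{sec:fields}

From now on $G$ is a locally compact second countable group. A \emph{$G$-space} is a standard probability space $(B,\nu)$, taken with its completed $\sigma$-algebra, on which $G$ acts measurably and preserves the class of $\nu$. Invariance and equivariance are required for every $g\in G$ and almost every point.

\subsection{Fields of closed sets}
A \emph{field} in a complete separable metric space $M$ is a family $(Y_b)_{b\in B}$ of non-empty closed subsets such that $b\mapsto d(p,Y_b)$ is measurable for every $p\in M$. Equivalently, there are measurable maps $b\mapsto y_b^i$, $i\in\N$, such that $\{y_b^i\}_i$ is a dense subset of $Y_b$ \cite[Chapter III]{CV}. After a null set is discarded, the graph of a field is Borel. Conversely, a family of non-empty closed sets with analytic graph is a field, because analytic sets are measurable. If $G$ acts on $M$, the field is \emph{invariant} if $Y_{gb}=gY_b$.

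We use amenability only through the following consequence of its definition \cite[4.3.1]{Zi}.
\begin{enumerate}[label=(A)]
\item Let $B$ be amenable, let $G$ act continuously on a compact metrizable space $M$, and let $(L_b)$ be an invariant field in $M$. There is a measurable $G$-map $b\mapsto m_b\in\Prob(M)$ with $m_b(L_b)=1$.
\end{enumerate}

A \emph{convex field} is a field of convex subsets of a CAT(0) space. An invariant convex field is \emph{minimal} if it contains no other one, up to null sets.

\begin{lemma}\label{measurable}
Let $X$ be a separable CAT(0) space.
\begin{enumerate}[label=(\roman*)]
\item If $b\mapsto f_b\in\cC$ is measurable and no $f_b$ has a minimum, then $(L(f_b))$ is a field in $\cC$.
\item Let $(Y_b)$ be a convex field, with de Rham decompositions $Y_b=H_b\times Z_b$. The closures in $\cC$ of the sets $\{d_{H_b\times\{z\}}\mid z\in Z_b\}$ form a field.
\item If $(E_b)$ is a field of flats, then $\dim E_b$ is measurable. If it is constant, equal to $k$, there are isometries $e_b\colon\R^k\to E_b$ depending measurably on $b$.
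\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $t>\inf f$, the number $d(x,\{f\le t\})$ is the infimum of $d(x,y)$ over the points $y$ of a countable dense set that satisfy $f(y)<t$. So it is Borel in $f$. It is convex, hence continuous, in $t$, so rational values of $t$ suffice to define $L(f)$. Thus $L(f_b)$ is a decreasing intersection of fields in a compact space, and is a field.

(ii) Let $(y_b^i)$ be dense sections of $(Y_b)$. A Clifford translation of $Y_b$ amounts to a dense sequence $(z^i)$ in $Y_b$ such that $d(z^i,z^j)=d(y_b^i,y_b^j)$ and $d(z^i,y_b^i)=d(z^j,y_b^j)$ for all $i,j$. These conditions are Borel. Hence, for each $i$, the orbits of the points $y_b^i$ under Clifford translations have analytic graph, and they form a field. The distance functions to these orbits give the required dense sections.

(iii) In the Polish space of isometric embeddings $\R^k\to X$, those with image in $E_b$ form a closed set, and these sets have Borel graph. They are non-empty exactly when $\dim E_b\ge k$. Both assertions follow.
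\end{proof}

\subsection{Proximal $G$-spaces}\label{sec:prox}
If $B\times B$ is ergodic, then $B$ is clearly proximal. This includes $G$-boundaries, for which $B\times B$ is even metrically ergodic \cite[\S4]{BDL}. An amenable doubly ergodic space need not be a $G$-boundary: for $G=\R\rtimes\R^*$ and $B=\R$, the square $B\times B$ is essentially $G$ itself.

A $G$-space is \emph{strongly approximately transitive} if $\sup_g\nu(gA)=1$ whenever $\nu(A)>0$. Such a space is proximal, because an invariant set containing $A\times A$ essentially contains every $gA\times gA$. The Poisson boundary of a spread out non-degenerate probability measure, symmetric or not, has this property \cite{Ja} and is amenable \cite{Zi78}. So Theorem \ref{main} applies to it.

\begin{lemma}\label{metricerg}
Let $B$ be proximal and let $G$ act by isometries on a separable metric space $M$. Every measurable $G$-map $\phi\colon B\to M$ is essentially constant. In particular $B$ is ergodic.
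\end{lemma}

\begin{proof}
For $\eps>0$, the set $\{(b,b')\mid d(\phi(b),\phi(b'))<\eps\}$ is invariant. By separability it contains a square of positive measure, so it is conull.
\end{proof}

\section{Furstenberg maps}\label{sec:maps}

In this section $G$ acts continuously by isometries on a fan-free CAT(0) space $X$. The closed convex hull of an orbit is invariant, separable and fan-free, and its boundary lies in $\bd X$. So we may and do assume that $X$ is separable. Then $G$ acts continuously on the compact metrizable space $\cC$.

The geometric half of Theorem \ref{main} is the following statement. For spaces of finite telescopic dimension, compare \cite[Theorem 1.8]{Du}.

\begin{theorem}[Equivariant Adams--Ballmann theorem for fan-free spaces]\label{AB}
Let $B$ be an amenable ergodic $G$-space with no measurable $G$-map to $\bd X$. Then there is a minimal invariant convex field in $X$, and almost all its fibers are flats.
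\end{theorem}

We first turn equivariant measures on $\bd X$ into equivariant points. We deduce Theorem \ref{AB}, and then show that over a proximal space a field of flats is constant or yields a Furstenberg map.

\subsection{From measures to points}

\begin{proposition}\label{points}
Let $B$ be an ergodic $G$-space and let $b\mapsto m_b\in\Prob(\bd X)$ be a measurable $G$-map. Suppose that, for almost every $b$, we have $\angle(\xi,\eta)\le\pi/2$ for $m_b\otimes m_b$-almost every $(\xi,\eta)$. Then there is a measurable $G$-map $B\to\bd X$.
\end{proposition}

\begin{proof}
The map $b\mapsto f_b=\int\beta_\xi\,dm_b(\xi)\in\cC$ is equivariant, so $s(f_b)$ is essentially constant. If it is positive, then $b\mapsto\zeta(f_b)$ is the required map. Assume that it is zero. Then for every $\eta\in\bd X$, by Lemma \ref{steepest} and dominated convergence,
\[0\le f_b^\infty(\eta)=-\int\cos\angle(\xi,\eta)\,dm_b(\xi).\]
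Let $D_b$ be the set of $\eta\in\bd X$ such that $\angle(\xi,\eta)\le\pi/2$ for $m_b$-almost every $\xi$. It has full $m_b$-measure. By CAT(1) comparison, it contains every segment of length less than $\pi$ whose endpoints it contains. The inequality above shows that
\begin{equation}\label{orthogonal}
\text{for every }\eta\in D_b,\qquad\angle(\xi,\eta)=\pi/2\quad\text{for $m_b$-almost every }\xi.
\end{equation}

\emph{Combining boundary points.} For $a\in P(\N)$ we define a partial map $\sigma_a$ from $(\bd X)^\N$ to $\bd X$, by induction on the size of the support. Write $\bxi=(\xi_1,\xi_2,\dots)$ and put $\sigma_{\delta_i}(\bxi)=\xi_i$. Let
\[a=\cos^2\theta\cdot c+\sin^2\theta\cdot\delta_k,\qquad0<\theta<\pi/2,\quad k>\max\supp c.\]
Then $\sigma_a(\bxi)$ is defined when $\sigma_c(\bxi)$ is defined and lies at angle $\pi/2$ from $\xi_k$. It is the point of the segment $[\sigma_c(\bxi),\xi_k]$ at distance $\theta$ from $\sigma_c(\bxi)$. The map $\sigma_a$ has Borel domain and Borel graph, so it is Borel. It commutes with isometries, and it depends only on the $\xi_i$ with $i\in\supp a$.

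We claim that, for $m_b^{\otimes\N}$-almost every $\bxi$, all the points $\sigma_a=\sigma_a(\bxi)$ are defined, lie in $D_b$, and satisfy
\begin{equation}\label{hellinger}
\cos\angle(\sigma_a,\sigma_{a'})\ge\sum_i\sqrt{a_ia_i'}.
\end{equation}
This is clear on $P(\{1\})$. Suppose that it holds on $P(\{1,\dots,k-1\})$, so that $c\mapsto\sigma_c$ is continuous there for the angular metric. The point $\xi_k$ is independent of $\xi_1,\dots,\xi_{k-1}$. By \eqref{orthogonal}, it almost surely lies in $D_b$ and at angle $\pi/2$ from $\sigma_c$ for all rational $c\in P(\{1,\dots,k-1\})$, hence for all $c$ in this simplex. So $\sigma_a$ is defined and lies in $D_b$ for all $a\in P(\{1,\dots,k\})$. Write $a$ and $a'$ as above, with parameters $(c,\theta)$ and $(c',\theta')$, allowing now $\theta,\theta'\in[0,\pi/2]$. The CAT(1) inequality in the triangle $(\xi_k,\sigma_c,\sigma_{c'})$ gives
\[\cos\angle(\sigma_a,\sigma_{a'})\ge\sin\theta\sin\theta'+\cos\theta\cos\theta'\cos\angle(\sigma_c,\sigma_{c'}).\]
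This proves the claim.

\smallskip
\emph{Passing to the limit.} By \eqref{lipschitz} and \eqref{hellinger},
\[|\beta_{\sigma_a}(x)-\beta_{\sigma_{a'}}(x)|\le|x|\,\|\sqrt a-\sqrt{a'}\|_2\le|x|\,\|a-a'\|_1^{1/2}.\]
So Corollary \ref{komlos} applies to the maps $\bxi\mapsto\beta_{\sigma_a(\bxi)}\in\cC$, on a conull set for the measure $\int m_b^{\otimes\N}\,d\nu(b)$. Let $(a^k)$ be the resulting escaping sequence. It depends neither on $b$ nor on $\bxi$. Put
\[h(\bxi)=\lim_{k\to\infty}\beta_{\sigma_{a^k}(\bxi)}\]
whenever the terms are defined for large $k$ and converge. This partial Borel map commutes with isometries. For almost every $b$ it is defined $m_b^{\otimes\N}$-almost everywhere.

Since $(a^k)$ is escaping, changing finitely many $\xi_i$ does not affect $h(\bxi)$. By Kolmogorov's zero-one law, $h$ is $m_b^{\otimes\N}$-almost everywhere equal to a single element $\bar h_b=\int h\,dm_b^{\otimes\N}$ of $\cC$. The map $b\mapsto\bar h_b$ is measurable, and it is equivariant because $m_{gb}=g_*m_b$. By \eqref{hellinger}, the points $\sigma_{a^k}(\bxi)$ are pairwise at angle at most $\pi/2$. Lemma \ref{positive} therefore gives $s(\bar h_b)>0$, and $b\mapsto\zeta(\bar h_b)$ is the required map.
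\end{proof}

\begin{corollary}\label{minimum}
Let $B$ be an amenable ergodic $G$-space with no measurable $G$-map to $\bd X$. For every measurable $G$-map $b\mapsto f_b\in\cC$, almost every $f_b$ has a minimum.
\end{corollary}

\begin{proof}
A function in $\cC$ has a minimum if and only if its infimum on some ball about $o$ equals its infimum on $X$. This condition is Borel and invariant. So if the conclusion fails, almost no $f_b$ has a minimum. Apply (A) to the field $(L(f_b))$ and push the resulting measures forward by $\zeta$. By Lemma \ref{limitset}, this is possible and the hypothesis of Proposition \ref{points} holds. We get a $G$-map to $\bd X$, a contradiction.
\end{proof}

\subsection{Minimal fields}

\begin{proof}[Proof of Theorem \ref{AB}]
\emph{Existence.} Let $(p_j)$ be dense in $X$. For an invariant convex field $Y$, put
\[\Lambda(Y)=\sum_j2^{-j}\int\arctan d(p_j,Y_b)\,d\nu(b).\]
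This bounded quantity increases strictly when $Y$ is replaced by a strictly smaller field. Starting from $Y^1=X$, choose invariant convex fields $Y^{n+1}\subset Y^n$ such that $\Lambda(Y^{n+1})\ge\Lambda(Y')-1/n$ for every invariant convex field $Y'\subset Y^n$.

By Corollary \ref{minimum}, the function $\sum_n2^{-n}(d_{Y_b^n}-d_{Y_b^n}(o))$ has a minimum for almost every $b$. If $x\notin Y_b^n$, then projecting $x$ to $Y_b^n$ decreases the $n$-th term and increases none. So a minimum point lies in $Y_b=\bigcap_nY_b^n$. Thus $Y$ is an invariant convex field, and it is minimal by construction.

\smallskip
\emph{Flatness.} Write $Y_b=H_b\times Z_b$, and let $(L_b)$ be the invariant field of Lemma \ref{measurable}(ii). Every $h\in L_b$ satisfies $h\circ\pi_{Y_b}\le h$. Its restriction to $Y_b$ factors through $Z_b$, where, modulo constants, it is a limit of distance functions to points.

By (A) there are equivariant probability measures $m_b$ on $L_b$. By Corollary \ref{minimum}, $f_b=\int h\,dm_b(h)$ has a minimum, and this minimum is attained in $Y_b$. The minimum points in $Y_b$ form an invariant convex field, so $f_b$ is constant on $Y_b$. If an average of continuous convex functions is constant, then almost all of them are affine, as one sees by testing midpoint convexity on a countable dense set of pairs. Hence $m_b$-almost every $h$ is affine on $Y_b$.

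For such $h$, let $u_h^\pm$ be the functions of Lemma \ref{split} on $Y_b$. They factor through the corresponding functions on $Z_b$. Put
\[\Theta_b(x)=\int\left(u_h^+(x)^2+u_h^-(x)^2\right)dm_b(h)\qquad(x\in Y_b).\]
This function is convex and continuous in $x$, measurable in $(b,x)$, and satisfies $\Theta_{gb}(gx)=\Theta_b(x)$. For each $\eps>0$, the sets $\{\Theta_b\le\inf\Theta_b+\eps\}$ form an invariant convex field. By minimality, $\Theta_b$ is constant. So $(u_h^\pm)^2$ is affine for almost every $h$. Since $u_h^\pm$ is convex and non-negative, strict convexity of $t\mapsto t^2$ forces it to be constant.

As $Z_b$ does not split off a line, Lemma \ref{split} shows that almost every $h$ is constant on $Z_b$. By Lemma \ref{noconstant}, $Z_b$ is a point. So $Y_b$ is a fan-free Hilbert space, and it has finite dimension.
\end{proof}

\subsection{Fields of flats}

\begin{proof}[Proof of Theorem \ref{main}]
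Suppose that there is no measurable $G$-map $B\to\bd X$. By Lemma \ref{metricerg} and Theorem \ref{AB}, there is an invariant field of flats $(E_b)$, of constant dimension $k$. We show that $E_b$ is essentially constant, which gives an invariant flat and a contradiction. For $k=0$ this is Lemma \ref{metricerg}, so let $k\ge1$. Choose measurable parametrizations $e_b\colon\R^k\to E_b$, and put
\[S(b,b')=\bd E_b\cap\bd E_{b'}.\]
The cone $W(b,b')\subset\vec E_b$ over $S(b,b')$ is the recession cone of the restriction of $d_{E_{b'}}$ to $E_b$.

\smallskip
\emph{Step 1: for almost every $(b,b')$, if $W(b,b')$ is a linear subspace then $E_b=E_{b'}$.} Fix $n\ge1$. Consider the pairs $(b,b')$ such that $d_{E_{b'}}<1/n$ on some closed ball of radius $n$ of $E_b$. They form a measurable invariant set. The space of continuous maps from the closed ball of radius $n$ about $0\in\R^k$ to $X$ is separable for the uniform distance. So the restrictions of the $e_b$ to this ball are pairwise at distance less than $1/n$ for $b$ in some set $A$ of positive measure. Our set of pairs contains $A\times A$, and it is conull by proximality.

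Let $(b,b')$ lie in all these sets, and suppose that $W=W(b,b')$ is linear. By (R1), the set $\{d_{E_{b'}}\le1\}$ is compact in $E_b/W$. It contains arbitrarily large balls, so $E_b/W$ is a point. Then $d_{E_{b'}}$ is constant on $E_b$, and the constant is $0$. As the dimensions agree, $E_b=E_{b'}$.

In particular $S(b,b')$ is almost surely non-empty, since otherwise $W=\{0\}$ would be linear.

\smallskip
\emph{Step 2: $S(b,b')$ is essentially constant.} In this step $\bd X$ carries the angular metric. For $\xi\in\bd X$ and $\eps>0$, the set $A(\xi,\eps)=\{b\mid\angle(\xi,\bd E_b)<\eps\}$ is measurable. Put
\[K=\{\xi\in\bd X\mid\nu(A(\xi,\eps))>0\text{ for all }\eps>0\}.\]
This set is closed and $G$-invariant. It is also separable. Indeed, let $\Xi\subset K$ be $3\eps$-separated. Each $\bd E_b$ is a round sphere of dimension $k-1$, so each $b$ lies in $A(\xi,\eps)$ for at most $N(k,\eps)$ points $\xi\in\Xi$. Hence $\sum_{\xi\in\Xi}\nu(A(\xi,\eps))\le N(k,\eps)$, and $\Xi$ is countable.

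Fix $b$ and a countable base $(V_j)$ of the sphere $\bd E_b$. Among the sets $\{b'\mid\bd E_{b'}\cap V_j\neq\emptyset\}$, discard those that are null. For every remaining $b'$ we have $S(b,b')\subset K$. By Step 1, the compact set $K_b=K\cap\bd E_b$ is therefore non-empty for almost every $b$.

The map $b\mapsto K_b$ takes values in the space of non-empty compact subsets of $K$, which is separable for the Hausdorff distance. It is equivariant. To see that it is measurable, let $(\kappa_j)$ be dense in $K$. By compactness of $\bd E_b$,
\[\angle(\kappa_i,K_b)=\sup_n\,\inf\{\angle(\kappa_i,\kappa_j)\mid j\text{ such that }b\in A(\kappa_j,1/n)\},\]
and the Hausdorff distance from $K_b$ to a compact set $K'\subset K$ is $\sup_i|\angle(\kappa_i,K_b)-\angle(\kappa_i,K')|$.

By Lemma \ref{metricerg}, $K_b$ is almost surely equal to a fixed set $K_0$. For almost every $b$ and then almost every $b'$, we get $S(b,b')\subset K_0\subset\bd E_b\cap\bd E_{b'}$. Thus $S(b,b')=K_0$.

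\smallskip
\emph{Step 3.} Let $W_b\subset\vec E_b$ be the cone over $K_0$. It is convex by Step 2, and it depends measurably and equivariantly on $b$. By ergodicity, it is almost always or almost never a linear subspace. In the second case, its center (R2) defines a measurable $G$-map $B\to\bd X$, which we have excluded. In the first case, Step 1 shows that $E_b$ is essentially constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (i), take $B$ to be a point in Theorem \ref{main}. For (ii), suppose that $\Isom(X)$ has no fixed point. Its orbits are unbounded, so some countable subgroup has unbounded orbits. Apply Theorem \ref{main} to a Poisson boundary of this subgroup. We get a map to $\bd X$ or an invariant flat of positive dimension. In both cases $\bd X\ne\emptyset$.
\end{proof}

\subsection{Boundary pairs}
Two amenable $G$-spaces $B_-$ and $B_+$ form a \emph{boundary pair} if both projections $B_-\times B_+\to B_\pm$ are relatively metrically ergodic \cite[\S4]{BDL}. For the projection to $B_+$, this means the following. Let $(M_b)_{b\in B_+}$ be a measurable field of complete separable metric spaces with an isometric $G$-action, in the sense of \cite[\S3]{BDL}. Then every measurable equivariant map $(b',b)\mapsto\phi(b',b)\in M_b$ is essentially independent of $b'$. Both members of a boundary pair are ergodic.

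With Theorem \ref{AB} in hand, the argument for \cite[Theorem 5.2]{BDL} adapts as follows.

\begin{theorem}\label{pairs}
Let $G$ and $X$ be as in Theorem \ref{main}, and let $(B_-,B_+)$ be a boundary pair. There are measurable $G$-maps $B_-\to\bd X$ and $B_+\to\bd X$.
\end{theorem}

\begin{proof}
By symmetry it is enough to treat $B_+$. Suppose that it has no such map, and let $(E_b)_{b\in B_+}$ be a minimal field given by Theorem \ref{AB}. Over $B_-$ there is a $G$-map $b'\mapsto\xi_{b'}\in\bd X$, or a minimal invariant convex field $(F_{b'})$ of flats. Put $f_{b'}=\beta_{\xi_{b'}}$ in the first case and $f_{b'}=d_{F_{b'}}$ in the second.

We first show that $f_{b'}$ is constant on $E_b$ for almost every $(b',b)$. Intersect the recession cone of $f_{b'}|_{E_b}$ with the unit ball of $\vec E_b$. The non-empty compact subsets of $\vec E_b$ form a field of metric spaces for the Hausdorff distance, trivialized by Lemma \ref{measurable}(iii). So the cone is independent of $b'$, and we call it $W_b$. It is a linear subspace, since otherwise its center would give a $G$-map $B_+\to\bd X$. By (R1), the minimum set of $f_{b'}$ in $E_b/W_b$ is compact and non-empty. Its circumcenter is again independent of $b'$. This gives an invariant field of affine subspaces of $E_b$ with direction $W_b$. By minimality $W_b=\vec E_b$, as claimed.

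The flats parallel to $E_b$ also form a field of metric spaces with an isometric action \cite[Lemma 3.6]{BDL}.

\emph{Case (I): $f_{b'}=\beta_{\xi_{b'}}$.} By Lemma \ref{halfspace}, pushing $E_b$ a distance $n\in\N$ towards $\xi_{b'}$ gives a parallel flat. These flats are independent of $b'$, and the projections of a point of $E_b$ onto them converge to $\xi_{b'}$. So $\xi_{b'}$ is essentially constant. Its value is fixed by $G$, which gives a constant $G$-map $B_+\to\bd X$, a contradiction.

\emph{Case (II): $f_{b'}=d_{F_{b'}}$.} By the flat quadrilateral theorem \cite[II.2.11]{BH}, $\pi_{F_{b'}}(E_b)$ is a flat parallel to $E_b$. So it is independent of $b'$. The set $F$ of points that lie in almost every $F_{b'}$ is therefore non-empty. It is closed, convex and $G$-invariant, and by separability it is contained in almost every $F_{b'}$. By minimality $F=F_{b'}$ almost everywhere. Thus $F$ is an invariant flat, a contradiction.
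\end{proof}

\appendix

\section{Examples of fan-free spaces}\label{examples}

We prove Proposition \ref{classes}. For cube complexes we need a sequential form of Jung's inequality with a constant smaller than the general constant $1/\sqrt2$. A CAT(0) cube complex is complete if and only if it has no infinite ascending chain of cubes \cite[Appendix A]{Le}.

\begin{lemma}\label{cubes}
Let $(z_n)$ be a sequence of diameter at most $D$ in a complete CAT(0) cube complex $X$. There is $c\in X$ with $\liminf d(c,z_n)\le D/\sqrt3$.
\end{lemma}

\begin{proof}
The sequence lies in a countable convex subcomplex, so we may assume that $X$ has countably many cubes. After extraction, $g(y)=\lim d(y,z_n)$ exists for all $y$. This convex function attains its minimum $\rho$ at some point $c$. Suppose that $\rho>D/\sqrt3$.

The link of $c$ is an all-right flag complex. Let $V$ be its set of vertices. By completeness, its $1$-skeleton has no infinite clique, and we shall contradict this. The tangent cone $T$ at $c$ is the set of non-negative vectors of $\ell^2(V)$ whose support is a clique, with the induced length metric $d_T$. For small $\delta<\rho$, identify the balls of radius $\delta$ about $c\in X$ and $0\in T$. Let $\delta v_n$ be the point of $[c,z_n]$ at distance $\delta$ from $c$. By comparison, $\limsup_{n,m}d_T(v_n,v_m)\le D/\rho$. So we may assume that $d_T(v_n,v_m)^2\le3-3\gamma$ for all $n,m$, with $\gamma>0$. Let $\mu_n$ be the probability measure on $V$ with weights $v_n(p)^2$.

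For each $p\in V$ we have $v_n(p)\to0$. Indeed, suppose that $v_n(p)\ge\eps>0$ infinitely often. For these $n$, the point $y=\delta\eps e_p$ lies in a common orthant with $\delta v_n$, and $d(y,\delta v_n)\le\delta\sqrt{1-\eps^2}$. This gives $g(y)<\rho$, which is absurd. After extraction we may therefore assume that $\langle v_n,v_m\rangle\le\gamma/2$ for $n\ne m$.

For $n<m$, let $l=d_T(v_n,v_m)$, let $u$ be the midpoint of $v_n$ and $v_m$ in $T$, and let $S_{nm}$ be the clique supporting $u$. As $T$ is a Euclidean cone, $\|u\|^2=1-l^2/4$. From $\|u-v_n\|\le l/2$ we get $\langle u,v_n\rangle\ge\|u\|^2$, and likewise for $v_m$. By the Cauchy--Schwarz inequality, the restriction of $v_n+v_m$ to $S_{nm}$ has squared norm at least $4\|u\|^2\ge1+3\gamma$. Hence
\[\mu_n(S_{nm})+\mu_m(S_{nm})\ge1+2\gamma.\]
By a diagonal extraction, we may assume that $A_n=S_{nm}\cap\supp v_n$ does not depend on $m>n$, and that the numbers $\mu_n(A_n)$ differ by at most $\gamma$. Let $N_n$ be the set of vertices that are equal or adjacent to each vertex of $A_n$. Then $S_{nm}\subset N_n$, so for $n<m$,
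\[\mu_m(A_m\cap N_n)\ge\mu_m(A_m)+\mu_m(S_{nm})-1\ge\gamma.\]

Push $\mu_m|_{A_m}$ forward to the Cantor set $2^\N$ by $p\mapsto\{n\mid p\in N_n\}$. Along an infinite set $M$ of indices, these measures converge to a measure $\theta$ such that $\theta\{J\mid n\in J\}\ge\gamma$ for every $n$. By Fatou's lemma, some $J\in\supp\theta$ has infinite intersection with $M$. For every finite $J_0\subset J$, the numbers $\mu_m(A_m\cap\bigcap_{n\in J_0}N_n)$ have a positive limit along $M$. Since $\mu_m(p)\to0$ for every $p$, we can choose inductively $n_1<n_2<\cdots$ in $J\cap M$ and distinct vertices $p_j\in A_{n_j}\cap\bigcap_{i<j}N_{n_i}$. They form an infinite clique.
\end{proof}

\begin{proof}[Proof of Proposition \ref{classes}]
(i) Let $(x_n)$ be a fan, and let $X_\omega$ be the asymptotic cone based at $o$ defined by scales $R_j\to\infty$ and a non-principal ultrafilter. We embed $\ell^2_+$ in $X_\omega$. We may assume that $X$ is separable and that $h_{x_n}\to h$ in $\cC$. If $s=s(h)$ were positive, then \eqref{comparison} with $y=\zeta(h)(st)$ would give $r(t)^2\le(1-s^2)t^2$. So $s(h)=0$.

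Choose $N_j$ such that $|x_n|\ge jR_j$ and $d(x_n(jR_j),x_m(jR_j))\le\sqrt2\,jR_j+1$ for all $n,m\ge N_j$. Each choice of indices $n_j\ge N_j$ defines a ray $t\mapsto(x_{n_j}(tR_j))_j$ in $X_\omega$. Call these rays admissible. Their endpoints are pairwise at angle at most $\pi/2$. So the Busemann function of an admissible ray is non-positive on every admissible ray. On the other hand, $d(y,x_n(t))-t\ge h_{x_n}(y)$ and $s(h)=0$. Given a separable subset of $X_\omega$, we can therefore take the $n_j$ so large that the Busemann function of the ray is non-negative on that subset.

Suppose that $k$ admissible rays are the edges of a flat orthant $O_k\cong[0,\infty)^k$. Choose an admissible ray whose Busemann function is non-negative on $O_k$. This function is non-positive on the edges, so it vanishes on $O_k$ by convexity. Lemma \ref{halfspace} gives an orthant $O_{k+1}=O_k\times[0,\infty)$ of the same kind. The closure of $\bigcup_kO_k$ is isometric to $\ell^2_+$.

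(ii) In a proper space $r(t)=0$.

(iii) By Lemma \ref{cubes}, every acute sequence satisfies $r(t)\le\sqrt{2/3}\,t$.

(iv) It is enough to consider a fan $x_n=(x_n^1,x_n^2)$ in a product of two separable spaces. After extraction, $|x_n^i|/|x_n|\to\alpha_i$, where $\alpha_1^2+\alpha_2^2=1$. From here on, $i$ ranges over the indices with $\alpha_i>0$, and $w_i,r_i$ are the functions associated with $(x_n^i)$. By Ramsey's theorem and a diagonal extraction, we may assume that the upper limits (over $n\ne m$) and lower limits defining them are limits. Then
\[r(t)^2=\sum_ir_i(\alpha_it)^2,\qquad w(t)^2=\sum_iw_i(\alpha_it)^2.\]
The first equality forces $r_i(t)/t\to1$. In any CAT(0) space, a set of diameter $D$ has circumradius at most $D/\sqrt2$ \cite{LS}. So $w_i\ge\sqrt2\,r_i$, and $w_i(t)/t$ increases to a limit $\lambda_i\ge\sqrt2$. The second equality gives $\sum_i\alpha_i^2\lambda_i^2\le2$. Hence $\lambda_i=\sqrt2$, and $(x_n^i)$ is a fan in the $i$-th factor.
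\end{proof}

\end{document}
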